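\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Qf}{Q_{\mathrm{forest}}}
\newcommand{\Qa}{Q_{\mathrm{all}}}
\newcommand{\Dr}{\Delta_{\mathrm{row}}}
\newcommand{\Ds}{\Delta_{\mathrm{spine}}}
\newcommand{\tO}{\widetilde{O}}

\title{Testing Forest-Isomorphism for Every Proximity Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the number of adjacency list queries needed to test whether an $n$-vertex graph is isomorphic to a given forest or is $\eps n$ edge modifications away from it. Kusumoto and Yoshida showed that $\polylog(n)$ queries suffice if $\eps$ is constant and the input is promised to be a forest. We remove both assumptions.

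For arbitrary inputs, the complexity is $\min\{n,\sqrt n/\eps^{3/2}\}$ up to a $\polylog(n)$ factor, for all $\eps$ below an absolute constant. For forest inputs, it is the smaller of this quantity and $\exp(\widetilde\Theta(\eps^{7/2}\alpha^{2/\eps}))\sqrt{\log n}$. Here $\alpha=2.9557\ldots$ is Otter's constant, and the tilde hides a single factor $\log(1/\eps)$. Thus the dependence on $1/\eps$ is doubly exponential, and the complexity passes from $n^{o(1)}$ to $n^{1/2+o(1)}$ at the sharp threshold $\eps=2\ln\alpha/\ln\ln n$.
\end{abstract}

\section{Introduction}

A \emph{property tester} reads a small part of its input and must tell inputs that have a property from inputs that are far from having it. Its cost depends on the input size $n$ and on the proximity parameter $\eps$. This paper studies the joint dependence on $n$ and $\eps$ for one basic property, that of being isomorphic to a given forest.

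We work in the \emph{adjacency list model}. The input is a simple graph $G$ on $n$ vertices, with no bound on the degrees. A query asks for the degree of a vertex or for its $i$-th neighbor. Let $d(G,H)$ be the least number of edge insertions and deletions that make $G$ isomorphic to $H$. Given an $n$-vertex forest $H$, an \emph{$\eps$-tester} must accept if $d(G,H)=0$ and reject if $d(G,H)\ge\eps n$, in each case with probability at least $2/3$. Let $\Qf(n,\eps)$ be the optimal number of queries for the worst $H$ when $G$ is promised to be a forest. Let $\Qa(n,\eps)$ be the same number without the promise. We count only queries, not running time.

Kusumoto and Yoshida~\cite{KY} proved that, for constant $\eps$, the value $\Qf(n,\eps)$ lies between $\Omega(\sqrt{\log n})$ and $\polylog(n)$. In their analysis the exponent of $\log n$ is exponential in $1/\eps$. Basu, Kumar and Seshadhri~\cite{BKS} proved a lower bound of $\exp(\Omega(1/\eps))$ for large $n$.

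Let $\alpha=2.9557\ldots$ be the growth rate of the number of unlabeled rooted trees~\cite{Otter}, and put
\[
K=\eps^{7/2}\alpha^{2/\eps},\qquad M=\min\{n,\ \sqrt n/\eps^{3/2}\}.
\]
Throughout, $n$ is larger and $\eps$ is smaller than suitable absolute constants, and $\eps$ may depend on $n$ in any way. All implied constants are absolute. From here on, a tilde hides a fixed power of $\log n$. Our main result is the following.

\begin{theorem}\label{thm:upper}
In the adjacency list model,
\begin{enumerate}
\item[(a)] $\Qf(n,\eps)\le\exp(O(K\log(1/\eps)))\sqrt{\log n}$;
\item[(b)] $\Qf(n,\eps)\le\Qa(n,\eps)=\tO(M)$.
\end{enumerate}
\end{theorem}

We complement it with lower bounds over the same range.

\begin{theorem}\label{thm:lower}
In the adjacency list model,
\begin{enumerate}
\item[(a)] $\Qf(n,\eps)\ge\min\{\exp(\Omega(K))\sqrt{\log n},\ \widetilde\Omega(M)\}$;
\item[(b)] $\Qa(n,\eps)=\widetilde\Omega(M)$.
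\end{enumerate}
\end{theorem}

Hence $\Qa(n,\eps)=\widetilde\Theta(M)$. For forest inputs, substituting into the two theorems gives two sharp thresholds.

\begin{corollary}
Let $x>0$ be a constant and let $x^*=2\ln\alpha=2.167\ldots$.
\begin{enumerate}
\item[(a)] Let $\eps=x/\ln\ln\ln n$. Then $\Qf(n,\eps)$ is $(\log n)^{1/2+o(1)}$ if $x\ge x^*$, and $(\log n)^{\omega(1)}$ if $x<x^*$.
\item[(b)] Let $\eps=x/\ln\ln n$. Then $\Qf(n,\eps)=n^{o(1)}$ if $x\ge x^*$. If $x<x^*$, then $\Qf(n,\eps)=\widetilde\Theta(M)$, for this $\eps$ and for every smaller one.
\end{enumerate}
\end{corollary}

The method behind Theorem~\ref{thm:upper}(a) also applies to the two more general problems treated in~\cite{KY}, with the same dependence on $\eps$.

\begin{theorem}\label{thm:every}
Isomorphism of two unknown forests can be tested with $\exp(O(K\log(1/\eps)))\log^{2/3}n$ queries. Every graph property can be tested on forest inputs with $\exp(O(K\log(1/\eps)))\log n$ queries.
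\end{theorem}

We do not close the gap between $K$ and $K\log(1/\eps)$. It reflects a gap between the Gilbert--Varshamov and Singleton bounds for certain codes; see the remark in Appendix~\ref{sec:lower}.

\paragraph{Techniques}
Both testers use one isomorphism-invariant decomposition. Each vertex has a \emph{row}, which is the multiset of the relatively small subtrees hanging from it. In a forest the remaining edges form paths, which we contract in rounds by a local rule. We show that two graphs are close if their rows can be matched cheaply, their contractions have similar statistics, and their edge counts are close.

For Theorem~\ref{thm:upper}(a), the expensive objects are the rows of high-degree vertices. Moving a subtree of size $s$ to another parent takes two modifications, so subtrees larger than about $2/\eps$ may be left with the wrong parent. The most numerous relevant tree types have size just below $2/\eps$, and only an $O(\eps)$ fraction of those subtrees need the right parent. A coarse quantization of the rows guarantees this fraction. The lower bound encodes the words of an error-correcting code by subtrees of this size.

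For Theorem~\ref{thm:upper}(b), the starting point is that we compare vectors of \emph{integers}. This improves the usual $\eps^{-2}$ of identity testing to $\eps^{-3/2}$. To keep this gain, we must compute exact types, even for a vertex whose degree $D$ is too large to read its row. Randomly shifted cells allow us to do so from about $\sqrt D$ sampled neighbors on average.

\paragraph{Related works}
Newman and Sohler~\cite{NS} showed that all properties of bounded-degree hyperfinite graphs are testable with a number of queries independent of $n$. Basu, Kumar and Seshadhri~\cite{BKS} studied the dependence on $\eps$. For forests of constant degree, their bounds are $\exp(\Omega(1/\eps))$ and $\exp(O(\eps^{-1}\log\eps^{-1}))$. Theorem~\ref{thm:lower} shows that unbounded degrees cost one more exponential. Babu, Khoury and Newman~\cite{BKN} extended the $\polylog(n)$ bound of~\cite{KY} to outerplanar graphs. For isomorphism in the dense graph model, see Fischer and Matsliah~\cite{FM}.

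Several of our tools are adapted from earlier work. Sampling the subtrees of a high-degree vertex, and using degree scales in both bounds, come from~\cite{KY}. Our paths are a local variant of heavy paths~\cite{ST}. Their contraction is an unoriented variant of recompression~\cite{Jez} with size thresholds~\cite{KRRW}. Counts of consistently parsed blocks were used to bound edit distances in~\cite{CM,GK}. We use a chi-squared statistic as in~\cite{ADK,VV}, the sets of Yatracos~\cite{Yat}, and the exponential shifts of Miller, Peng and Xu~\cite{MPX}. Matching across scales is standard for the earth mover's distance~\cite{DNNR}, and testing rows resembles testing distributions of huge objects~\cite{GR}. The lower bounds build on the collision arguments of~\cite{BKS,KY}, the paired perturbations of Paninski~\cite{Pan}, and the hidden clique familiar from estimating the average degree~\cite{Feige}.

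\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:decomp} develops the decomposition. Sections~\ref{sec:forest} and~\ref{sec:general} prove parts (a) and (b) of Theorem~\ref{thm:upper}. Appendix~\ref{sec:integer} analyzes the test for integer vectors. Appendices~\ref{sec:every} and~\ref{sec:lower} prove Theorems~\ref{thm:every} and~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$ and $x^-=(-x)^+$. The total variation distance is denoted by $\TV$, and $e(G)$ is the number of edges of $G$.

Under a bijection $V(H)\to V(G)$, an edge of $H$ is \emph{lost} if its image is not an edge of $G$. Let $\loss(H,G)$ be the least possible number of lost edges. Then
\begin{equation}\label{eq:loss}
d(G,H)=2\,\loss(H,G)+e(G)-e(H).
\end{equation}

Let $t_s$ be the number of unlabeled rooted trees with $s$ vertices. Otter~\cite{Otter} proved that $t_s=\Theta(\alpha^ss^{-3/2})$.

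We use three standard facts about distributions on a known set of size $U$, with $\ell_1$ accuracy $\gamma$ and any constant confidence. Identity to a known distribution can be tested with $O(\sqrt U/\gamma^2)$ samples~\cite{VV}. Equality of two unknown distributions can be tested with $O(U^{2/3}/\gamma^2)$ samples~\cite{CDVV}. The empirical distribution of $O(U/\gamma^2)$ samples has error at most $\gamma$.

In a forest, at most $2n/L$ vertices have degree at least $L$, and they span at most $2n/L$ edges. We use this without further comment.

Let $e_{a,b}(G)$ count the edges whose smaller endpoint degree lies in $(a,b]$. It has the following standard estimator (see, e.g.,~\cite{ERS}). Order the vertices by degree, breaking ties by name. Pick a random vertex $u$. Output $\deg u$ if $a<\deg u\le b$ and $u$ precedes a randomly chosen neighbor, and output $0$ otherwise. The output lies in $[0,b]$ and has mean $e_{a,b}(G)/n$.

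\section{Local Decomposition}\label{sec:decomp}

In this section $G$ is an arbitrary graph and $H$ is a forest, both on $n$ vertices.

\subsection{Bushes and spines}

Let $uv$ be an edge. Suppose that the component of $G-uv$ containing $u$ is a tree that avoids $v$. We call this tree, rooted at $u$, the \emph{branch} of $v$ at $u$, and its \emph{size} is its number of vertices. Otherwise we say that the branch has size $\infty$. A non-backtracking depth-first search starting with the step from $v$ to $u$ reads a branch of finite size $b$ with $O(b)$ queries. It never ends if the size is $\infty$.

Let $b_1\ge b_2\ge\cdots$ be the sizes of the branches of $v$, and put
\[
w(v)=1+\sum_{i\ge3}b_i .
\]
A branch of $v$ is \emph{minor} if its size is less than $w(v)$, and \emph{major} otherwise. The \emph{bush} $B(v)$ is the tree formed by $v$ and its minor branches, rooted at $v$. The \emph{type} of a bush or of a finite branch is its rooted isomorphism class. The \emph{row} $\row(v)$ is the multiset of types of the minor branches of $v$. If $w(v)$ is finite, then $v$ has at most two major branches and $w(v)\le|B(v)|\le3w(v)$.

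An edge $uv$ is a \emph{spine edge} if $w(u)$ and $w(v)$ are finite and both branches defined by $uv$ are major. The spine edges partition the vertices into paths, possibly single vertices, and cycles. We call these \emph{spines}. The \emph{weight} of a set of vertices is the sum of $|B(v)|$ over the set.

\begin{lemma}\label{lem:bush}
\begin{enumerate}
\item[(a)] Let $T$ be a minor branch with root $u$. The bushes of its vertices lie in $T$ and depend only on the rooted tree $T$. The tree $T$ consists of one spine, which is a path ending at $u$, together with its bushes.
\item[(b)] If the bushes of two distinct vertices meet, then the spine of one of them lies, with its bushes, in a minor branch of the other. Moreover, $\sum_v|B(v)|\le W:=n(2+\log_2n)$.
\item[(c)] In a forest, any collection of vertex-disjoint subpaths of spines, each of weight more than $\lambda$, has at most $7n/\lambda$ members.
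\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $T$ be a branch of $v$. The branch of $u$ at $v$ has size at least $w(v)>|T|$. Hence, for every $x\in T$, the branch of $x$ toward $v$ is larger than $T$. It is therefore the largest branch of $x$, and it is major because $w(x)\le|T|$. So $w(x)$ depends only on $T$. Every edge from $x$ to a child either leads to a minor branch or is a spine edge, and at most one is a spine edge.

(b) Let $T$ and $T'$ be intersecting minor branches of $v$ and $v'$. If $v'\in T$, then $T'\subsetneq T$ by (a), and symmetrically if $v\in T'$. Otherwise $T=T'$ and $v=v'$, since only one edge leaves each of them. With (a), this gives the first statement.

If $v'\in T$, the subtree of $T$ at $v'$ has $w(v')+b_2(v')>2|T'|$ vertices. So each vertex lies in at most $1+\log_2n$ minor branches, which gives the second statement.

(c) Root each component and let $X=\{v:w(v)>\lambda/3\}$. Suppose that at most one child subtree of $v\in X$ meets $X$. Then $v$ and its child subtrees avoiding $X$ contain at least $w(v)$ vertices. These sets are disjoint, so there are at most $3n/\lambda$ such vertices $v$. Every other vertex of $X$ has at least two children in the ancestor forest on $X$, so these are fewer than the leaves of that forest. Thus $|X|\le6n/\lambda$.

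A subpath avoiding $X$ has only bushes of size at most $\lambda$. By (b), the members of the collection that avoid $X$ have pairwise disjoint bushes. There are at most $n/\lambda$ of them.\qed
\end{proof}

The \emph{label} of an edge $vu$ at $v$ is the type of the branch of $v$ at $u$ if that branch is minor, and $\bot$ otherwise.

\begin{lemma}\label{lem:read}
\begin{enumerate}
\item[(a)] Given $v$ and $k\ge1$, with $O(\min\{w(v),k\})$ queries we can either certify $w(v)>k$, or find $w(v)$, $B(v)$ and the edges leading to major branches.
\item[(b)] The label of an edge at $v$ whose branch has size $b$ can be found with $O(\min\{b,w(v)\})$ queries. In a forest, the label of a random edge at $v$ therefore costs $O(w(v)/\deg v)$ queries in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Explore the branches in turn, one vertex at a time, until at most two are unfinished. The finished ones are the smallest, so they determine $w(v)$. The cost is $O(\sum_i\min\{b_i,b_3+1\})=O(w(v))$, or $O(1)$ if $\deg v\le2$. Then explore the remaining branches up to $w(v)$ vertices. If the procedure exceeds a suitable multiple of $k$ queries, stop it; in that case $w(v)>k$.

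(b) For $k=1,2,4,\dots$, explore the branch up to $k+1$ vertices and run (a), until $\min\{b,w(v)\}\le k$. For the last statement, note that $\sum_i\min\{b_i,w(v)\}\le3w(v)$.\qed
\end{proof}

\subsection{Contracting the spines}

We contract spine edges in rounds $j=1,2,\dots$, with thresholds $\lambda_j=(9/8)^j$. A \emph{block} is a component of the edges contracted so far. Initially each vertex is a block. Reading a block in a chosen direction gives a \emph{word}, which lists the types of its bushes and the rounds in which its edges were contracted.

In round $j$, an uncontracted spine edge is \emph{eligible} if it joins two different blocks, each of weight at most $\lambda_j$. Its \emph{type} consists of $j$ and the unordered pair of words obtained by reading these blocks away from the edge. Every edge type has an independent fair coin, and all graphs use the same coins. An eligible edge is contracted if
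\begin{itemize}
\item its coin shows heads, and
\item every eligible edge of a different type that shares a block with it has tails.
\end{itemize}

A block created in round $j$ is a \emph{run} of round $j$. Its \emph{children} are the blocks that were joined, and its \emph{own edges} are the edges that joined them. By the rule, all its own edges have the same type. The \emph{type} of a run is its word up to reversal; for a cycle we use the cyclic word. Almost surely, every spine that is a path eventually becomes a single block, and we assume this below.

Fix $J\ge1$. We define at most $2J^2$ \emph{families} in each graph.
\begin{itemize}
\item For $j\le J$, the edges contracted in round $j$ form a family of \emph{level} $j$.
\item For $j\le i\le J$, take the runs of round $j$ for which $i$ is the least index with $i\ge j$ and weight at most $\lambda_i$. They form a family of level $i$.
\end{itemize}
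The \emph{count vector} of a family records its number of members of each type. Let $m_j$ be the number of spine edges of $H$ that are uncontracted at the start of round $j$.

\begin{lemma}\label{lem:coins}
With probability at least $0.99$, we have $m_j=O(Jn/\lambda_j)$ for all $j\le J+1$. In that case every family of level $i$ in $H$ has $O(Jn/\lambda_i)$ members, and we call the coins \emph{good} for $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bush}(c), at most $14n/\lambda_j$ uncontracted spine edges are ineligible in round $j$. Each eligible edge is contracted with probability at least $1/8$. Hence $\E m_{j+1}\le\frac78\E m_j+\frac{7n}{4\lambda_j}$, and induction gives $\E m_j\le126n/\lambda_j$. Now apply Markov's inequality and a union bound. Finally, a family of level $i$ either has at most $m_i$ members or consists of disjoint blocks of weight more than $\lambda_{i-1}$.\qed
\end{proof}

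\begin{lemma}\label{lem:sample}
For every family of level $i$ in $G$, there is a procedure that makes $O(\lambda_i)$ queries and returns each member, with its type, with probability exactly $1/n$. Otherwise it returns nothing.
\end{lemma}
\begin{proof}
The \emph{window} of radius $R$ at a spine edge $e$ is obtained by walking away from $e$ along the spine, in each direction, as long as the weight met in that direction is at most $R$. Put $R_j=2(\lambda_1+\dots+\lambda_j)\le18\lambda_j$. Suppose that a subpath $P$ of the spine contains $e$ and both walks of radius $R_j$. We claim that running the process on $P$ alone treats $e$ correctly in the first $j$ rounds.

We use induction on $j$. Let $U$ be the window of radius $2\lambda_j$ at $e$, and let $e'$ be a spine edge with an end in $U$. If $e'$ is in $P$, then so is its window of radius $R_{j-1}$, and the induction hypothesis applies. Otherwise the far end of $e'$ has weight more than $R_{j-1}$, so $e'$ is not contracted before round $j$. Hence the two processes have the same blocks inside $U$ at the start of round $j$. These blocks determine the decision on $e$, because an eligible $e$ and the eligible edges next to it touch only blocks inside $U$. This proves the claim.

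Now pick a random vertex $v$. If $w(v)$ or $|B(v)|$ exceeds $\lambda_i$, then no member contains $v$. Otherwise use Lemma~\ref{lem:read}(a) to read the spine on both sides of $v$, up to weight $20\lambda_i$ on each side. Each successful step costs $O(1)$ times the weight read, and the last step on each side costs $O(\lambda_i)$.

If the walks close a cycle, we have read the whole component. If not, consider a spine edge separated from $v$ by weight at most $\lambda_i$. Either the claim gives its fate in the first $i$ rounds, or its far end is too heavy for it to be contracted in these rounds. So we know the members containing $v$, which are at most two edges or one run. Return each with probability $1/k$, where $k$ is its number of spine vertices.\qed
\end{proof}

\subsection{Bounding the distance}

Let $\Ds$ be the sum, over all families, of the $\ell_1$ distance between the count vectors in $G$ and $H$. Using multiset difference, put
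\[
\Dr=\min_{\pi}\sum_{y\in V(H)}|\row(y)\setminus\row(\pi(y))|,
\]
where $\pi$ ranges over the bijections $V(H)\to V(G)$.

\begin{lemma}\label{lem:distance}
If the coins are good for $H$, then
\[
\loss(H,G)\le\Dr+3\Ds+O(JW/\lambda_J).
\]
If $G$ is a forest, then $W$ can be replaced by $n$.
\end{lemma}
\begin{proof}
Let $h$ be the number of runs, in both graphs together, that have round at most $J$ and weight more than $\lambda_J$. By Lemma~\ref{lem:bush}, $h\le2JW/\lambda_J$, and $h\le14Jn/\lambda_J$ if $G$ is a forest. It suffices to find a bijection that loses at most $\Dr+3\Ds+3h+m_{J+1}$ edges.

A \emph{piece} is a bush, or a run together with its bushes. We identify a one-vertex block with its bush. The children of a bush are the minor branches of its root, which are pieces by Lemma~\ref{lem:bush}(a). Its own edges join these branches to the root. Each piece has at most one parent, and children are smaller than their parent. The pieces containing a vertex $v$ are $B(v)$ and its ancestors. The type of a piece determines the piece and all its descendants. Every edge of $H$ is an own edge of exactly one piece.

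Let $x_\tau$ be the number of pieces of type $\tau$ in $G$ minus the number in $H$. Form a \emph{$G$-list} of $x_\tau^+$ abstract copies of each type $\tau$, and an \emph{$H$-list} of $x_\tau^-$ copies. We first plan how to match own edges between the lists. We then realize the plan in the graphs.

\smallskip\noindent\emph{Plan for bushes.}
Among the bijections attaining $\Dr$, choose one with the most pairs of equal rows. The cost $|A\setminus A'|$ satisfies the triangle inequality. So if a row occurred in an unequal pair on the $G$ side and in one on the $H$ side, exchanging partners would create another equal pair at no extra cost. The unequal pairs therefore match the bushes of the two lists. In each such pair, we pair as many branches of equal type as possible. This leaves $\Dr$ own edges of the $H$-list unmatched.

\smallskip\noindent\emph{Plan for runs.}
Fix an edge type $\kappa$ of round at most $J$. A \emph{chain} is a sequence of blocks joined by edges of type $\kappa$. Two chains with $k\ge1$ joining edges have isomorphic subchains with at least $k-1$ joining edges. Indeed, once a direction is chosen, the word on one side of an edge of type $\kappa$ determines the word on the other side. Choose a middle edge in each chain, and direct the chains so that the words after these edges agree. Then the chains agree as far as both extend.

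Suppose that the two lists contain $R_\kappa$ runs with own edges of type $\kappa$. Remove one own edge from each cyclic run. While both lists contain a chain, take one from each, and cut from the longer one a subchain as long as the shorter one. Put the remainder back. Pair the blocks of isomorphic subchains of the two equally long chains, as above.

Each step uses up a chain and gives up at most two edges on each side. When one list is exhausted, at most $3R_\kappa+y_\kappa^+$ own edges of the $H$-list are unmatched. Here $y_\kappa$ is the number of own edges of type $\kappa$ in the $H$-list minus the number in the $G$-list. It equals the corresponding difference between $H$ and $G$. Summing over $\kappa$ gives at most $3\Ds+3h$. We give up all own edges of rounds after $J$, of which the $H$-list has at most $m_{J+1}$.

\smallskip\noindent\emph{Realization.}
Process the types by decreasing number of vertices. We will \emph{open} some pieces and match others as wholes. A piece is \emph{available} if it has no parent or its parent has been opened. Each opened piece is identified with a copy in its list, and its children that are paired in the plan become \emph{reserved}.

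When we reach $\tau$, each piece of type $\tau$ is available or lies inside a matched piece. Those inside matched pieces are equally many in $G$ and $H$. So are the reserved ones, since all possible parents have been processed; match them as planned. The numbers of remaining pieces of type $\tau$ thus differ by exactly $x_\tau$. Open $x_\tau^+$ of them in $G$ and $x_\tau^-$ in $H$, and match the others by isomorphisms.

In the end, each vertex lies in exactly one matched piece or is the root of an opened bush. Map these roots as planned. The resulting bijection loses only own edges of the $H$-list that the plan left unmatched.\qed
\end{proof}

\section{When the Input Is a Forest}\label{sec:forest}

In this section we prove Theorem~\ref{thm:upper}(a). The next lemma is the quantization of rows. It says that about $\delta^2t$ coordinates of a $t$-dimensional vector suffice to secure an overlap of $\delta$.

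\begin{lemma}\label{lem:cells}
Let $t\ge1$, $k\ge2$ and $\delta,\eta\in(0,1)$. The set $\{0,\dots,k\}^t$ can be partitioned into at most $(k+1)\,O(\delta^{-2}\eta^{-1}\log k)^{\lceil\delta^2t\rceil}$ cells with the following property. If $x$ and $x'$ are independent samples from any distribution on one cell, then
\[
\E\sum_\tau\min\{x_\tau,x'_\tau\}\ge\frac{\delta}{1+\eta}\E\|x\|_1 .
\]
\end{lemma}
\begin{proof}
Let $\ell^*\ge0$ be the largest integer such that at least $\delta t$ coordinates of $x$ are at least $\ell^*$. Put $z_\tau=(x_\tau-\ell^*)^+$. Let $I$ index the $\lceil\delta^2t\rceil$ largest coordinates of $z$, with ties broken by index. Since $z$ has fewer than $\delta t$ nonzero coordinates, $\sum_{\tau\in I}z_\tau\ge\delta\|z\|_1$.

The cell of $x$ records $\ell^*$, $I$, and each $z_\tau$ with $\tau\in I$, rounded down to $0$ or to a power of $1+\eta$. There are at most $(e/\delta^2)^{|I|}$ choices of $I$, which gives the stated count.

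For $1\le\ell\le\ell^*$ we have $\sum_\tau\Pr[x_\tau\ge\ell]\ge\delta t$. By the Cauchy--Schwarz inequality,
\[
\sum_\tau\Pr[x_\tau\ge\ell]^2\ge\delta\sum_\tau\Pr[x_\tau\ge\ell].
\]
Also, $\sum_\tau\min\{z_\tau,z'_\tau\}\ge\delta\|z\|_1/(1+\eta)$ for any two vectors of the cell. Sum the first inequality over $\ell$ and add the expectation of the second.\qed
\end{proof}

Set $\sigma=\lceil2/\eps\rceil+1$, $\eta=\eps^3$ and $S=\lceil1/\eta\rceil$. Let $J$ be the least integer with $\lambda_J\ge S$. A vertex is \emph{high} if its degree exceeds $S+1$, and \emph{low} otherwise. A high vertex has $w(v)>S$, so all its branches of size at most $S$ are minor.

A rooted tree is \emph{small} if it has fewer than $\sigma$ vertices. Let $t=\sum_{s<\sigma}t_s$ and $k=\lceil t/\eta^2\rceil$. For a vector with entries in $\{0,\dots,k\}$ indexed by the small trees, apply Lemma~\ref{lem:cells} separately to the trees of each size $s$, with $\delta_s=1-s/\sigma$. The \emph{cell} of the vector is the resulting tuple of cells. Since $\sigma/(\sigma-j)\le j+1$ for $1\le j<\sigma$,
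\[
\sum_{s<\sigma}\delta_s^2t_s
=O\Big(\sigma^{-7/2}\alpha^\sigma\sum_{j\ge1}j^2(j+1)^{3/2}\alpha^{-j}\Big)=O(K).
\]
As $\log k=O(1/\eps)$, there are $\exp(O(K\log(1/\eps)))$ cells.

For a forest $G$, let $\mu_G$ be the output distribution of the following experiment.
\begin{enumerate}
\item Choose a vertex $u$ and an index $i\in[S+1]$ at random. If $u$ is low and has an $i$-th neighbor $v$ that is high, continue. Otherwise output $\bot$.
\item Sample $k$ edges at $v$ independently. For each small tree $\tau$, let $x_\tau$ count the samples whose branch has type $\tau$. Put $X=\{(\tau,\ell):1\le\ell\le x_\tau\}$.
\item Let $c$ consist of $\lceil\log_{1+\eta}\deg v\rceil$ and the cell of $x$. Output $(c,z)$, where $z$ is each element of $X$ with probability $1/k$, and a dummy symbol with the remaining probability.
\end{enumerate}
One sample costs $O(k\sigma)$ queries. The domain has size $\exp(O(K\log(1/\eps)))\log n$.

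The \emph{short row} of a low vertex is its row restricted to branches of size at most $S$. The \emph{sketch} of $G$ consists of $e(G)$, the count vectors of the families, the count vector of the short rows, and $\mu_G$. Two sketches are \emph{close} if the edge counts differ by at most $12\eta n$, corresponding count vectors by at most $4\eta^2n$ in $\ell_1$, and the distributions by at most $4\eta^2$ in $\ell_1$.

\begin{lemma}\label{lem:sketch}
If the forests $G$ and $H$ have close sketches and the coins are good for $H$, then $d(G,H)<\eps n$.
\end{lemma}
\begin{proof}
We show that $\Dr\le n/\sigma+O(\eta n)$. By Lemma~\ref{lem:bush}(a) and (c), $H$ has at most $7n/S$ minor branches of size more than $S$, so we may give them up. Match low vertices with equal short rows. This leaves at most $4\eta^2n$ low vertices of $H$, which cost $O(\eta n)$.

For $s\le S$, let $n_s$ be the number of branches of size $s$ at high vertices of $H$. These branches are distinct components of the forest induced by the low vertices, so $\sum_ssn_s\le n$. We will match high vertices so that the total number of small branches shared by partners is at least
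\begin{equation}\label{eq:save}
\sum_{s<\sigma}\delta_sn_s-O(\eta n).
\end{equation}
This suffices, because $\sum_{s<\sigma}(1-\delta_s)n_s+\sum_{\sigma\le s\le S}n_s\le n/\sigma$.

Multiply all probabilities in the experiment by $n(S+1)$. A high vertex then has mass equal to its number of low neighbors. In total, these masses fall short of the degrees by $O(\eta n)$. Let $a_G(c)$ be the mass of $c$, and let $g_G(c,z)=\Pr[z\in X\mid c]$. The mass of the output $(c,z)$ is $a_G(c)g_G(c,z)/k$. Define $a_H$ and $g_H$ in the same way.

For each $c$, put mass $a(c)=\min\{a_G(c),a_H(c)\}$ on an independent pair of outcomes $(v,X)$ in $G$ and $(y,X')$ in $H$, both conditioned on $c$. The integral of $|X\cap X'|/k$ is
\[
\frac1k\sum_{c,z}a(c)g_G(c,z)g_H(c,z)
\ge\frac1k\sum_{c,z}a_H(c)g_H(c,z)^2-O(\eta n)
\ge\sum_{s<\sigma}\delta_sn_s-O(\eta n).
\]
The first inequality holds because the scaled distributions differ by $O(\eta n)$, while $g_H\le1$ and $\sum_zg_G(c,z)\le k$. The second follows from Lemma~\ref{lem:cells}, applied for each $c$ and $s$.

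Let $p_v(\tau)$ be the fraction of the branches of $v$ that have the small type $\tau$. Given $v$, we have $\E\|x/k-p_v\|_1\le\sqrt{t/k}\le\eta$. The marginals of our coupling are dominated by the scaled laws of $(v,X)$ and $(y,X')$, each of total mass at most $2n$. Let $\gamma(v,y)$ be the mass that the coupling puts on $(v,y)$. It follows that
\[
\sum_{v,y}\gamma(v,y)\sum_\tau\min\{p_v(\tau),p_y(\tau)\}\ge\sum_{s<\sigma}\delta_sn_s-O(\eta n).
\]
The numbers $\gamma(v,y)/\max\{\deg v,\deg y\}$ form a fractional matching. A pair in its support has degrees within a factor $1+\eta$, and shares at least $\min\{\deg v,\deg y\}\sum_\tau\min\{p_v(\tau),p_y(\tau)\}$ small branches. The bipartite matching polytope is integral, so some matching attains~\eqref{eq:save}.

Finally, $\Ds=O(J^2\eta^2n)$ and $J=O(\log(1/\eps))$. Lemma~\ref{lem:distance} and~\eqref{eq:loss} give
\[
d(G,H)\le\frac{2n}{\sigma}+O(J\eta n)\le\Big(\eps-\frac{\eps^2}3+O\big(\eps^3\log(1/\eps)\big)\Big)n,
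\]
which is less than $\eps n$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}(a)]
Fix coins that are good for $H$. Estimate $e(G)$ within $3\eta n$ by estimating $e_{0,1/\eta}(G)$ within $\eta n$. This takes $O(\eta^{-4})$ queries.

Each count vector has $\exp(O(S^2))$ possible coordinates. We can sample from it with $O(S^2)$ queries by Lemmas~\ref{lem:read} and~\ref{lem:sample}. So $\exp(O(S^2))\le\exp(O(K))$ queries give all count vectors within $\eta^2n$ in $\ell_1$, with probability $0.99$. Reject if an estimate differs from its value for $H$ by more than its error bound.

Otherwise, test $\mu_G=\mu_H$ against $\|\mu_G-\mu_H\|_1\ge\eta^2$, and return the answer. This takes $\exp(O(K\log(1/\eps)))\sqrt{\log n}$ queries. If all steps succeed, an isomorphic input is accepted, and Lemma~\ref{lem:sketch} shows that an accepted input has $d(G,H)<\eps n$.\qed
\end{proof}

\section{General Case}\label{sec:general}

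In this section $G$ is arbitrary, and we prove Theorem~\ref{thm:upper}(b). With $O(n)$ queries we can read all degrees, reject if $e(G)\ne e(H)$, and otherwise read $G$. So assume that $\eps\ge n^{-1/3}$. Set $\eta=\eps/\log^3n$ and $M'=\sqrt n/\eta^{3/2}=\tO(M)$. Let $J=O(\log n)$ be the least integer with $\lambda_J\ge1/\eta$, and fix coins that are good for $H$.

We describe an ideal algorithm that obtains labels from an oracle, and we prove it correct for every $G$. Its expected number of queries, with labels computed by Lemma~\ref{lem:read}, needs to be bounded only when $G$ is isomorphic to $H$. The actual tester simulates it and rejects upon exceeding ten times that bound. Every randomized subroutine is amplified to error $n^{-10}$, at the price of a factor $O(\log n)$.

The following lemma is proved in Appendix~\ref{sec:integer}.

\begin{lemma}\label{lem:integer}
There is an absolute constant $C$ with the following property. Let $a$ and $b$ be finitely supported vectors of nonnegative integers, where $b$ is known. Let $N\ge\max\{1,\|b\|_1\}$, $0<T\le N$ and $r\ge CN/T^{3/2}$. From independent variables $X_\tau\sim\Poi(ra_\tau)$, we can distinguish $a=b$ from $\|a-b\|_1\ge T$ with probability at least $0.9$.
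\end{lemma}

We first check the edge count and the spines.

\begin{lemma}\label{lem:spines}
There is a test with $\tO(M')$ expected queries that, with probability $1-o(1)$, accepts if $G\cong H$, and rejects unless $e(G)\le e(H)+13\eta n$ and $\Ds\le2J^2\eta n$.
\end{lemma}
\begin{proof}
By Chernoff's bound, $O(b(\mu+\gamma)/\gamma^2)$ samples of a variable in $[0,b]$ distinguish mean at most $\mu$ from mean at least $\mu+\gamma$. Put $L=\sqrt{n/\eta}$. We distinguish
\begin{itemize}
\item $e_{0,1/\eta}(G)\le e(H)$ from $e_{0,1/\eta}(G)\ge e(H)+\eta n$, with $O(\eta^{-3})$ samples;
\item $e_{1/\eta,L}(G)\le2\eta n$ from $e_{1/\eta,L}(G)\ge4\eta n$, with $O(L/\eta)$ samples;
\item at most $2n/L$ from at least $4n/L$ vertices of degree above $L$, with $O(L)$ samples.
\end{itemize}
All three costs are $\tO(M')$. The forest $H$ satisfies each first alternative. If $G$ satisfies no second alternative, its vertices of degree above $L$ span at most $8\eta n$ edges, so $e(G)\le e(H)+13\eta n$.

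For a family of level $i$, apply Lemma~\ref{lem:integer} with $T=\eta n$ and with $N$ a large multiple of $Jn/\lambda_i$. The variables $X_\tau$ come from $\Poi(rn)$ calls to the procedure of Lemma~\ref{lem:sample}. The expected cost is $O(rn\lambda_i)=O(JM')$.\qed
\end{proof}

It remains to check the rows.

\begin{lemma}\label{lem:rows}
There is an ideal test that, with probability $1-o(1)$, accepts if $G\cong H$, and rejects unless $\Dr=O(\eta n\log^2n)$. If $G\cong H$, its expected cost is $\tO(M')$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of non-isolated vertices of $H$. We may assume that $Y$ is nonempty. The definitions below apply to the non-isolated vertices of both graphs.

\smallskip\noindent\emph{Classes.}
Choose $\xi\in[1/4,1/2]$ uniformly. Let $D$ be a power of two. For $v$ with $D\le\deg v<2D$, let $q(v)$ be the fraction of its neighbors that have degree at most $\sqrt D$. Call $v$ \emph{exposed} if $q(v)\ge\xi$, and \emph{hidden} otherwise. Each $D$ thus gives two \emph{classes}.

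Let $N$ be the size of a class in $H$. Always $N\le2n/D$. For a hidden class, $N\le8n/D^{3/2}$. Indeed, each member is incident to at least $D/2$ of the at most $2n/\sqrt D$ edges spanned by the vertices of degree at least $\sqrt D$.

\smallskip\noindent\emph{Types.}
Let $p_v$ be the distribution of the label of a random edge at $v$. Let $\mathcal A$ consist of the at most $n^2$ sets $\{\tau:p_y(\tau)>p_z(\tau)\}$ with $y,z\in Y$. Define the pseudometric
\[
\rho(u,v)=\max_{A\in\mathcal A}|p_u(A)-p_v(A)|.
\]
It is at most $\TV(p_u,p_v)$, with equality on $Y$.

Put $\delta_i=2^{-i}$ for $0\le i\le I$, where $\eta\le\delta_I<2\eta$. For $y\in Y$, choose independent exponential variables $E_{i,y}$ of mean $\delta_i/(3\ln n)$. With probability $1-o(1)$, all of them satisfy $E_{i,y}\le\delta_i$. Let $c_i(v)$ be the $y\in Y$ that minimizes $\rho(v,y)-E_{i,y}$. The \emph{$i$-type} of $v$ is $(\deg v,c_0(v),\dots,c_i(v))$.

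Finally, let $f(v)$ be the minimum of $\TV(p_v,p_y)$ over the $y\in Y$ with $\deg y=\deg v$. If there is no such $y$, put $f(v)=1$.

\smallskip\noindent\emph{Tests.}
For each class and each $i$, put $T_i=\eta n/(\delta_iD)$. If $T_i>N$, do nothing. Otherwise run two tests, which we implement below.
\begin{enumerate}
\item[(A)] Accept if the class has the same counts of $i$-types in $G$ and $H$. Reject if the counts differ by at least $T_i$ in $\ell_1$.
\item[(B)] Accept if $f$ vanishes on the class in $G$. Reject if $f(v)\ge\delta_i$ for at least $T_i$ members.
\end{enumerate}
An isomorphic input passes both.

\smallskip\noindent\emph{Soundness.}
Suppose that no rejection condition holds. Within a class, match as many vertices of equal $I$-type as possible, then of equal $(I-1)$-type, and so on. After step $i$, at most $T_i$ members in $H$ are unmatched. Also, at most $T_i$ matched vertices of $G$ have $f\ge\delta_i$. Both statements are trivial if $T_i>N$.

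Let $z\in Y$ be matched to $v$ in step $i$. Put $y=c_i(z)=c_i(v)$, and let $y^*$ attain $f(v)$. The definition of $c_i$ gives $\rho(z,y)\le\delta_i$ and $\rho(v,y)\le f(v)+\delta_i$. Hence
\[
\TV(p_z,p_v)\le\rho(z,y^*)+f(v)\le2\delta_i+3f(v).
\]
The degrees are equal, so this pair contributes at most $2D(2\delta_i+3f(v))$ to $\Dr$.

Step $i<I$ creates at most $T_{i+1}$ pairs, and step $I$ creates at most $N$. Moreover, $f(v)\le\delta_I+2\sum_{i:\delta_i\le f(v)}\delta_i$. The members that remain unmatched cost at most $2DT_0$, however we extend the matching. So the class costs
\[
O\Big(DN\delta_I+\sum_iD\delta_iT_i\Big)=O(\eta n\log n).
\]
There are $O(\log n)$ classes.

\smallskip\noindent\emph{Sampling a class.}
Fix a class and an index $i$ with $T_i\le N$, and put $r=CN/T_i^{3/2}$. The bounds on $N$ give
\begin{equation}\label{eq:rate}
rn=O(\delta_i^{3/2}\sqrt D\,M'),\qquad\text{and}\qquad rn=O(M')\ \text{ for a hidden class}.
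\end{equation}
We want to propose each member $\Poi(r)$ times, independently. For a hidden class, draw $\Poi(rn)$ random vertices and propose those with degree in $[D,2D)$.

For an exposed class, put $L=\lfloor\sqrt D\rfloor$ and $\Lambda=\lceil40\ln n\rceil$. One trial proceeds as follows. Choose a vertex $u$ and $j\in[L]$ at random. Continue only if $j\le\deg u\le L$ and the $j$-th neighbor $v$ has degree in $[D,2D)$, and then only with probability $D/\deg v$. Choose $\ell\in\{0,\dots,\Lambda-1\}$ at random. Propose $v$ if $\ell$ independently sampled neighbors of $v$ all have degree above $L$. The probability of proposing $v$ is
\[
\frac{q(v)D}{nL}\cdot\frac1\Lambda\sum_{\ell<\Lambda}(1-q(v))^\ell
=\frac{D}{nL\Lambda}\big(1-(1-q(v))^\Lambda\big).
\]
Run $\Poi(rnL\Lambda/D)$ trials, at expected cost $\tO(M')$ by~\eqref{eq:rate}. An exposed vertex has $(1-q(v))^\Lambda\le n^{-11}$. So the proposals of members have the desired law up to total variation $rn\cdot n^{-11}$, which is negligible.

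In both cases, each vertex with degree in $[D,2D)$ is proposed at most $r$ times in expectation. We discard the proposals outside the class.

\smallskip\noindent\emph{Computing classes and types.}
To compute $c_i(v)$, try the accuracies $x=1,1/2,1/4,\dots$ while $x\ge D^{-1/2}$. At accuracy $x$, a fresh sample of $O(x^{-2}\log n)$ labels gives every $\rho(v,y)$ within $x$. Stop if the best estimated score beats all others by more than $2x$. If we never stop, read all labels at $v$.

The gap between the two best true scores is at most $g$ with probability $O(g\log n/\delta_i)$. To see this, fix $y$ and all shifts other than $E_{i,y}$. By memorylessness, given that $y$ wins, it wins by more than $g$ with probability at least $\exp(-3g\ln n/\delta_i)$.

Unless an estimate fails, an accuracy $x<1$ is reached only if the gap is at most $8x$. The full reading happens only if the gap is at most $8D^{-1/2}$. So the expected number of labels is $\tO(\sqrt D/\delta_i)$, and the same bound holds for the whole $i$-type. In the same way we compare $q(v)$ with $\xi$ using $\tO(\sqrt D)$ expected queries, because $\Pr[|q(v)-\xi|\le g]\le8g$.

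\smallskip\noindent\emph{Cost of (A).}
Apply Lemma~\ref{lem:integer} to the $i$-types of the sampled members. Suppose that $G\cong H$. A random label at $v$ costs $O(w(v)/D)$ in expectation, all labels together cost $O(w(v))$, and $\sum_vw(v)\le W$. By~\eqref{eq:rate}, the expected cost of processing the proposals is
\[
\tO\Big(r\cdot\frac{\sqrt D}{\delta_i}\cdot\frac WD\Big)=\tO(M').
\]

\smallskip\noindent\emph{Cost of (B).}
Sample the class at rate $r'=C/T_i$. We have $r'\le r$, since $N\ge\max\{1,T_i\}$. The sample meets any fixed set of at least $T_i$ members with high constant probability.

Let $v$ be a sampled vertex of degree $d$. For each $y\in Y$ of degree $d$, apply Lemma~\ref{lem:integer} to the integer vectors $dp_v$ and $dp_y$, with total $d$ and tolerance $\delta_id$. The same $\tO(\sqrt D\,\delta_i^{-3/2})$ labels serve all $y$. Reject if no $y$ is accepted. If $G\cong H$, the expected cost of these labels is
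\[
\tO\Big(r'\sqrt D\,\delta_i^{-3/2}\cdot\frac WD\Big)=\tO\Big(\frac{\sqrt D}{\eta\sqrt{\delta_i}}\Big)=\tO(M').
\]
There are $O(\log^2n)$ tests in all.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}(b)]
Run the tests of Lemmas~\ref{lem:spines} and~\ref{lem:rows} with the cutoff described above. An isomorphic input is accepted with probability at least $0.9-o(1)$. If $G$ satisfies the bounds in both lemmas, then Lemma~\ref{lem:distance} and~\eqref{eq:loss} give $d(G,H)=O(\eta n\log^2n)<\eps n$. So the ideal algorithm rejects every far input with probability $1-o(1)$, and the cutoff only adds rejections.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} J.~Acharya, C.~Daskalakis, and G.~Kamath. Optimal testing for properties of distributions. In \emph{NIPS}, 2015.

\bibitem{BKN} J.~Babu, A.~Khoury, and I.~Newman. Every property of outerplanar graphs is testable. In \emph{APPROX/RANDOM}, 2016.

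\bibitem{BKS} S.~Basu, A.~Kumar, and C.~Seshadhri. The complexity of testing all properties of planar graphs, and the role of isomorphism. In \emph{SODA}, 2022. arXiv:2108.10547.

\bibitem{CDVV} S.-O.~Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. In \emph{SODA}, 2014.

\bibitem{CM} G.~Cormode and S.~Muthukrishnan. The string edit distance matching problem with moves. \emph{ACM Transactions on Algorithms}, 3(1), 2007.

\bibitem{DNNR} K.~Do~Ba, H.~L.~Nguyen, H.~N.~Nguyen, and R.~Rubinfeld. Sublinear time algorithms for earth mover's distance. arXiv:0904.0292, 2009.

\bibitem{ERS} T.~Eden, D.~Ron, and C.~Seshadhri. Sublinear time estimation of degree distribution moments: The arboricity connection. \emph{SIAM Journal on Discrete Mathematics}, 33(4), 2019.

\bibitem{Feige} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM Journal on Computing}, 35(4), 2006.

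\bibitem{FM} E.~Fischer and A.~Matsliah. Testing graph isomorphism. \emph{SIAM Journal on Computing}, 38(1), 2008.

\bibitem{GK} M.~Garofalakis and A.~Kumar. XML stream processing using tree-edit distance embeddings. \emph{ACM Transactions on Database Systems}, 30(1), 2005.

\bibitem{GR} O.~Goldreich and D.~Ron. Testing distributions of huge objects. arXiv:2212.12802.

\bibitem{Jez} A.~Je\.z. Recompression: A simple and powerful technique for word equations. \emph{Journal of the ACM}, 63(1), 2016.

\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Internal pattern matching queries in a text and applications. \emph{SIAM Journal on Computing}, 53(5), 2024.

\bibitem{KY} M.~Kusumoto and Y.~Yoshida. Testing forest-isomorphism in the adjacency list model. In \emph{ICALP}, 2014. arXiv:1404.7060.

\bibitem{MPX} G.~L.~Miller, R.~Peng, and S.~C.~Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

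\bibitem{NS} I.~Newman and C.~Sohler. Every property of hyperfinite graphs is testable. \emph{SIAM Journal on Computing}, 42(3), 2013.

\bibitem{Otter} R.~Otter. The number of trees. \emph{Annals of Mathematics}, 49(3), 1948.

\bibitem{Pan} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 54(10), 2008.

\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26(3), 1983.

\bibitem{VV} G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM Journal on Computing}, 46(1), 2017.

\bibitem{Yat} Y.~G.~Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Annals of Statistics}, 13(2), 1985.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:integer}}\label{sec:integer}

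\begin{proof}
By integrality we may assume that $T\ge1$. Put $L=N/T$, $\omega_\tau=1/(b_\tau+L)$, and
\[
Z=\sum_\tau\omega_\tau\big((X_\tau-rb_\tau)^2-X_\tau\big),\qquad
\Delta=\sum_\tau\omega_\tau(a_\tau-b_\tau)^2,\qquad
\Delta_0=\frac{T^2}{8N}.
\]
Then $\E Z=r^2\Delta$. We reject if $Z\ge r^2\Delta_0/2$.

We claim that $\|a-b\|_1\ge T$ implies $\Delta\ge\Delta_0$. If the coordinates with $b_\tau\ge L$ contribute at least $T/2$ to the norm, the Cauchy--Schwarz inequality gives $\Delta\ge(T/2)^2/(2N)$. Otherwise the other coordinates contribute at least $T/2$. Since $(a_\tau-b_\tau)^2\ge|a_\tau-b_\tau|$ for integers, we then have $\Delta\ge(T/2)/(2L)$.

The Poisson moments give
\[
\Var Z=2r^2\sum_\tau\omega_\tau^2a_\tau^2+4r^3\sum_\tau\omega_\tau^2a_\tau(a_\tau-b_\tau)^2 .
\]
We have $\sum_\tau\omega_\tau^2b_\tau^2\le N/(4L)=T/4$, $\omega_\tau\le1/L$, and $a_\tau\le b_\tau+|a_\tau-b_\tau|$. Therefore
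\[
\Var Z\le r^2T+4r^2\Delta/L+4r^3\Delta+4r^3\Delta^{3/2}/\sqrt L .
\]
Dividing by $r^4\max\{\Delta,\Delta_0\}^2$ leaves
\[
O\Big(\frac{N^2}{r^2T^3}+\frac1{r^2T}+\frac N{rT^2}+\frac1{r\sqrt T}\Big)=O(1/C).
\]
Chebyshev's inequality completes the proof.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:every}}\label{sec:every}

\begin{proof}
The sketch of a forest does not refer to any other graph. Choose the coins at random. They are good for the input $G$ with probability at least $0.99$, and then Lemma~\ref{lem:sketch} applies with the roles of the two forests exchanged.

For two unknown forests, estimate the edge counts and count vectors of both as in Section~\ref{sec:forest}. Reject if two corresponding estimates differ by more than twice their error bound. Otherwise test equality of $\mu_G$ and $\mu_H$ with accuracy $\eta^2$.

For a graph property, make the same estimates for $G$, and learn $\mu_G$ within $\eta^2$. Accept if some $n$-vertex forest with the property agrees with all estimates within their error bounds. If $G$ has the property, it is such a forest. Conversely, any such forest has a sketch close to that of $G$, and so is at distance less than $\eps n$.

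The query bounds follow from the sample bounds in Section~\ref{sec:prelim} and the size of the domain of $\mu_G$.\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our hard forests consist of isolated vertices and of \emph{units}, which are unions of components with prescribed sizes. The vertex names are permuted at random. We reveal the isolated vertices in advance, and we reveal a whole unit when one of its vertices is first queried. Each new unit is then chosen among the unrevealed ones with probability proportional to its size. It therefore suffices to show that many units, drawn in this way, are needed.

The first construction turns any code of large distance into a hard forest.

\begin{lemma}\label{lem:code}
Let $s=\lfloor2/\eps\rfloor-1$ and $b=\lceil10/\eps\rceil$. Let $\mathcal C\subseteq[q]^m$ be a code whose size is a positive multiple of $b$, and in which any two words agree in at most $m/b$ positions. Suppose that $qm\le t_s$ and $m\ge bs$, and that $n\ge2|\mathcal C|\Lambda msb^\Lambda$ for an integer $\Lambda\ge1$. Then $\Qf(n,\eps)=\Omega(\sqrt{|\mathcal C|\Lambda/b})$.
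\end{lemma}
\begin{proof}
Identify the elements of $[m]\times[q]$ with distinct rooted trees of size $s$. For $c\in\mathcal C$ and $0\le\ell<\Lambda$, let $F(c,\ell)$ consist of a \emph{center} with $b^\ell$ branches of type $(i,c_i)$ for each $i\in[m]$. The unit $U(c,\ell)$ consists of $zb^{\Lambda-1-\ell}$ copies of $F(c,\ell)$. All units have equally many branches at their centers, and their sizes are within a factor of two.

Let $H$ contain every unit once, with the integer $z$ as large as possible. The assumption on $n$ leaves at most $n/b$ isolated vertices. So the number $B$ of branches at centers satisfies
\[
B\ge\frac{(1-1/b)n}{s+1/m}\ge\Big(1-\frac2b\Big)\frac ns .
\]
For each $\ell$, split the units into groups of $b$. To obtain $G$, choose one unit at random from each group, and replace the group by $b$ copies of it. Then $e(G)=e(H)$.

Fix a bijection $\pi:V(H)\to V(G)$. Call a branch of a center $y$ of $H$ \emph{intact} if neither its edges nor its edge to $y$ are lost. Let $y$ be the center of a copy of $F(c,\ell)$. If $\pi(y)$ is not a center, then $y$ has at most $s\le(\deg y)/b$ intact branches.

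Suppose that $\pi(y)$ is the center of a copy of $F(c',\ell')$. All branches have size $s$, so an intact branch is mapped onto a branch of the same type. If $(c,\ell)\ne(c',\ell')$, it follows that $y$ has at most $\max\{\deg y,\deg\pi(y)\}/b$ intact branches. The case $(c,\ell)=(c',\ell')$ occurs only in the chosen units, which hold $B/b$ branches. Hence at most $3B/b$ branches are intact. By~\eqref{eq:loss},
\[
d(G,H)\ge2\Big(1-\frac5b\Big)\frac ns\ge\frac{2(1-\eps/2)n}{2/\eps-1}=\eps n .
\]

To generate a copy of $H$, permute the contents of the units in each group at random. Until two units of one group have been revealed, each revealed unit is an independent uniform member of its group, under both distributions. Among $k\le|\mathcal C|\Lambda/2$ revealed units, two lie in one group with probability $O(k^2b/(|\mathcal C|\Lambda))$.\qed
\end{proof}

The second construction gives the exponent $3/2$.

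\begin{lemma}\label{lem:urn}
If $\eps\le\log^{-3}n$, then $\Qf(n,\eps)=\Omega(M/\log^2n)$.
\end{lemma}
\begin{proof}
Decreasing $\eps$ only makes testing harder, so assume that $\eps\ge n^{-1/3}$. Choose $s=\Theta(\log n)$ such that there are at least $n$ non-isomorphic trees on $s$ vertices. Put
\[
m=\lfloor1/(4\eps s)\rfloor=\Omega(\log^2n),\qquad k=\lfloor n/(2ms)\rfloor\ge\eps n .
\]
Take $2k$ such trees and arrange them in pairs. Let $H$ contain $m$ copies of each, padded with isolated vertices. In $G$, each pair independently has multiplicities $(m+1,m-1)$ or $(m-1,m+1)$, with equal probability. A nontrivial component of $H$ that loses no edge is mapped onto an isomorphic component. So $d(G,H)\ge2k\ge\eps n$.

The units are the nontrivial components, in random order. Reveal each independently with probability $p=c\min\{1,m/\sqrt k\}$, where $c\le1/16$ is a small constant. With probability $1-o(1)$ at least $pkm$ units are revealed, and then their type counts allow us to simulate any tester with $pkm$ queries. As $pkm=\Omega(M/\log^2n)$, it suffices to show that the type counts have nearly the same law for $G$ and $H$.

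For one pair in $H$, the counts $x$ and $y$ are independent $\Bin(m,p)$ variables. In either graph, one of the two counts exceeds $m/2$ with probability $O(2^{-m})$. For $x,y\le m/2$, the likelihood ratio is
\[
R=\frac{m+1}{2m}\Big(\frac{m-y}{m+1-x}+\frac{m-x}{m+1-y}\Big)
=1+\frac{(m+1)\big((x-y)^2-x-y\big)+2xy}{2m(m+1-x)(m+1-y)} .
\]
Write $x-y=\sum_{i=1}^{2m}\theta_iZ_i$, where the $Z_i$ are independent Bernoulli variables of mean $p$ and the signs $\theta_i$ sum to zero. Then
\[
(x-y)^2-x-y=\sum_{i\ne j}\theta_i\theta_j(Z_i-p)(Z_j-p)+\sum_i(p^2-2pZ_i).
\]
This variable has $L^2$ norm $O(mp)$. The $L^2$ norm of $xy$ is $\E x^2\le m^2p$. So the second moment of $R-1$ on the event $x,y\le m/2$ is $O(p^2/m^2)$, and the squared Hellinger distance for one pair is $O(p^2/m^2+2^{-m})$. Over the $k$ independent pairs it is $O(c^2)+o(1)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
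Lemma~\ref{lem:urn} gives both parts when $\eps\le\log^{-3}n$. So assume that $\eps>\log^{-3}n$, in which case $M=\tO(\sqrt n)$.

(a) Take $s$ and $b$ as in Lemma~\ref{lem:code}, and let $q=8b$. Put $j=\lfloor m/b\rfloor+1$. A random word of length $m$ agrees with a given word in at least $j$ positions with probability at most $\binom mjq^{-j}\le(e/8)^j\le e^{-m/b}$. The greedy Gilbert--Varshamov construction thus gives suitable codes of every size up to $e^{m/b}$.

Let $m_0=\lfloor t_s/q\rfloor$ and $A=e^{m_0/b}=\exp(\Theta(K))$. For small $\eps$ we have $m_0\ge bs$ and $A\ge(bsm_0)^{10}$.

Suppose that $A\le\log^4n$. Apply Lemma~\ref{lem:code} with $m=m_0$, $|\mathcal C|=b\lfloor A/b\rfloor$ and $\Lambda=\lfloor\frac12\log_bn\rfloor$. The resulting bound is $\Omega(A^{1/3}\sqrt{\log n})$.

Suppose that $A>\log^4n$. Take $\Lambda=1$ and $m=\min\{m_0,\,b(s+\lceil\ln n\rceil)\}$, so that $b$, $s$ and $m$ are at most $\polylog(n)$. Let $|\mathcal C|$ be the largest multiple of $b$ not exceeding $\min\{A,n/(2msb)\}$. The resulting bound is the smaller of $\Omega(\sqrt{A/b})$ and $\widetilde\Omega(\sqrt n)$, and $\sqrt{A/b}\ge A^{1/5}\sqrt{\log n}$.

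(b) Let $H$ have no edges, and let $G$ consist of a clique on $\lceil2\sqrt{\eps n}\rceil$ random vertices, all others being isolated. Then $d(G,H)\ge\eps n$, and finding a non-isolated vertex takes $\Omega(\sqrt{n/\eps})$ queries.\qed
\end{proof}

\begin{remark}
Consider codes of length $m_0$ over $8b$ symbols with pairwise agreement at most $m_0/b$. The logarithm of their maximum size is $\Omega(K)$ by the Gilbert--Varshamov bound and $O(K\log(1/\eps))$ by the Singleton bound. Lemma~\ref{lem:code} applies to an optimal code. Removing the factor $\log(1/\eps)$ from Theorem~\ref{thm:upper}(a) would therefore prove that the Gilbert--Varshamov rate is optimal up to a constant factor at these parameters. We do not know whether this is true.
\end{remark}

\end{document}
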